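\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Cfin}{\mathsf{C^{fin}}}
\newcommand{\based}{\mathsf{Top}_*}
\newcommand{\spectra}{\mathsf{Sp}}
\newcommand{\finspec}{\mathsf{Sp^{fin}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\der}{\partial}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cobar}{cobar}
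\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A short proof of the classification of Taylor towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arone and Ching classified polynomial functors of based spaces and spectra by their derivatives, regarded as coalgebras over a comonad. We give a short proof. The fibre of the counit of this comonad lowers degree, so the cobar construction that recovers an $n$-excisive functor stops at stage $n-1$. It is therefore a finite limit, and it commutes with taking derivatives.

A functor with convergent Taylor tower is recovered by a completed cobar construction. We show by example that the completion, which is absent from the original statement, cannot be omitted.
\end{abstract}

\maketitle

Let each of $\C$ and $\D$ be the category $\based$ of based spaces or the category $\spectra$ of spectra. Goodwillie \cite{Go} approximates a pointed finitary functor $F\colon\C\to\D$ by a tower of $n$-excisive functors $P_nF$. The layers of this tower are determined by a symmetric sequence of spectra $\der_*F$, the derivatives of $F$. Arone and Ching \cite{AC} found the structure on $\der_*F$ that records how the layers fit together.

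A finitary functor is determined by its restriction to the finite complexes $\Cfin$, and we write $[\Cfin,\D]$ for the category of pointed functors on these. The derivatives lie in a category $\M$ of modules over the derivatives of the identity, and there is an adjunction
\[ \der_*\colon[\Cfin,\D]\rightleftarrows\M\colon\Phi. \]
Thus $\der_*F$ is a coalgebra over the comonad $K=\der_*\Phi$. Conversely, a $K$-coalgebra $A$ determines a functor
\[ \cobar(A):=\Tot(\Phi K^\bullet A). \]
Call $A$ \emph{$n$-truncated} if $A_k\simeq *$ for $k>n$, and \emph{bounded} if this holds for some $n$. Our purpose is to give a short proof of the following two results of \cite[Theorems 0.1 and 0.2]{AC}. The formula involving $\Tot_{n-1}$ sharpens the statement given there.

\begin{theorem}\label{thm:one}
For $F\in[\Cfin,\D]$ and $n\geq1$ there are natural equivalences
\[ P_nF\simeq\cobar(\der_{\leq n}F)\simeq\Tot_{n-1}(\Phi K^\bullet\der_{\leq n}F), \]
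where $\der_{\leq n}F$ is the $n$-truncation of the coalgebra $\der_*F$. The maps in the Taylor tower are induced by truncation.
\end{theorem}

\begin{theorem}\label{thm:two}
Taking derivatives is an equivalence from the homotopy theory of $n$-excisive functors in $[\Cfin,\D]$ to that of $n$-truncated $K$-coalgebras, and hence from that of polynomial functors to that of bounded $K$-coalgebras.
\end{theorem}

The obstacle in both theorems is that $\der_*$ need not commute with infinite limits. In \cite{AC} it is overcome by two inductions along the Taylor towers of the terms of the cobar construction, whose results are fed into a homotopical Barr--Beck theorem. We show instead that the limit is finite. The functor $\Kbar=\fib(K\to 1)$ takes $n$-truncated modules to $(n-1)$-truncated ones, and the $m$th normalized term of $\Phi K^\bullet A$ is $\Phi\Kbar^mA$. So $\der_*\cobar(A)\simeq A$ for bounded $A$, and both theorems follow in a few lines. No comonadicity theorem is used, and no Taylor tower of a cosimplicial object is formed. The argument is the same for all four choices of $\C$ and $\D$.

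\begin{example}
For $n=1$, Theorem~\ref{thm:one} says that $P_1F\simeq\Phi\der_{\leq1}F$. For $n=2$ and $A=\der_{\leq2}F$, it presents $P_2F$ as the pullback of the two coface maps $\Phi A\to\Phi KA\leftarrow\Phi A$.
\end{example}

Theorem 0.1 of \cite{AC} makes one further assertion: that $F\simeq\cobar(\der_*F)$ whenever the Taylor tower of $F$ converges. We do not prove this assertion, because it is false as stated. The next result gives a corrected version and a counterexample.

\begin{theorem}\label{thm:three}
\leavevmode
\begin{enumerate}
\item If the Taylor tower of $F\in[\Cfin,\D]$ converges at $X$, then
\[ F(X)\simeq\lim_n\cobar(\der_{\leq n}F)(X), \]
and $F(X)$ is a retract of $\cobar(\der_*F)(X)$.
\item There is a functor $F\in[\finspec,\spectra]$ whose Taylor tower converges at every finite spectrum, but which is not equivalent to $\cobar(\der_*F)$.
\end{enumerate}
\end{theorem}

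We do not decide whether the uncompleted formula also fails for the other three pairs $(\C,\D)$.

\begin{remark}
The closest earlier work is \cite{AC} itself. The two halves of our Lemma~\ref{lem:key} are Lemma 3.11 and Proposition 3.21 there, and our proof condenses theirs. In \cite{AC} the second half comes after the classification and is not used to prove it. It is applied to spectrum-valued functors in Proposition 4.11, to show that a spectral sequence collapses. What we add is that this lemma makes the cobar construction finite for space-valued functors too, and that finiteness proves the classification.

The classification is formulated as a comonadicity statement in \cite[Theorem 4.9]{ACsurvey}. Glasman \cite{Gl} proves a generalization in the stable setting, and Malin and Taggart \cite{MT} deduce an analogue for Weiss towers from a comonadicity theorem. Blans and Blom \cite{BB} have announced an extension to differentiable $\infty$-categories.
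\end{remark}

\subsection*{Outline of the paper}

Section~\ref{sec:der} collects background and constructs $\Phi$. Section~\ref{sec:cobar} proves Theorems~\ref{thm:one} and~\ref{thm:two}. Section~\ref{sec:conv}, on which they do not depend, proves Theorem~\ref{thm:three}.

\subsection*{Acknowledgements}

The use of nilpotence to turn a cobar construction into a finite limit is familiar from Koszul duality \cite{FG} and from descent theory \cite{MNN}. The construction of $\Phi$ follows the idea of \cite[Proposition 7.2]{AC}. The failure in Theorem~\ref{thm:three}(2) has a precedent in Heuts's counterexample \cite{He} to a conjecture of Francis and Gaitsgory on limits of nilpotent algebras.

\section{Derivatives and their right adjoint}\label{sec:der}

We work with $\infty$-categories, so limits, fibres and mapping spaces are all derived. Remark~\ref{rem:strict} explains why the proof also applies to the point-set coalgebras of \cite{AC}. The category $[\Cfin,\D]$ is presentable, and its limits and colimits are computed objectwise. We use the following basic facts, for which see also \cite[\S6.1]{HA}.

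\begin{theorem}[Goodwillie \cite{Go}]\label{thm:goodwillie}
\leavevmode
\begin{enumerate}
\item The functor $P_n$ is left adjoint to the inclusion of the $n$-excisive functors. The map $\der_kF\to\der_kP_nF$ is an equivalence for $k\leq n$, and $\der_kP_nF\simeq *$ for $k>n$.
\item The functors $P_n$ and $\der_n$ preserve finite limits. If $\D=\spectra$, they preserve all colimits.
\item The functor $\der_n$ restricts to an equivalence from $n$-homogeneous functors to spectra with $\Sigma_n$-action.
\item There is a natural fibre sequence $P_nF\to P_{n-1}F\to R_nF$ in which $R_nF$ is $n$-homogeneous.
\end{enumerate}
\end{theorem}

We need (4) only for the following standard consequence.

\begin{corollary}\label{cor:conservative}
A map $f$ of polynomial functors is an equivalence if $\der_*f$ is.
\end{corollary}
\begin{proof}
Applying $\der_n$ to (4) gives $\der_nR_n\simeq\Sigma\der_n$, so $R_nf$ is an equivalence by (3). By induction from $P_0=*$, so is each $P_nf$.
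\end{proof}

\begin{definition}[Modules]
Let $O_\C$ be the operad formed by the derivatives of the identity of $\C$. It has no term in arity $0$ and is the sphere spectrum in arity $1$, and $O_\spectra$ is the unit $\mathsf{1}$ for the composition product. Let $\M$ be the category of $(O_\D,O_\C)$-bimodules. By \cite[Theorem 0.1]{AC11}, or \cite{BB}, taking derivatives defines a functor $\der_*\colon[\Cfin,\D]\to\M$. One may also discard the right module structure, as is done in parts of \cite{AC}, by reading $\mathsf{1}$ for the operad acting on the right.

Limits and equivalences in $\M$ are detected termwise. In particular $\der_*$ preserves finite limits, and a cube in $\M$ is cartesian if its total fibre is trivial.
\end{definition}

\begin{lemma}\label{lem:modules}
Let $A\in\M$ be $n$-truncated.
\begin{enumerate}
\item If $B\to B'$ is an equivalence in arities $\leq n$, then $\Map_\M(B',A)\simeq\Map_\M(B,A)$.
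\item If $B_k\simeq *$ for $k<n$, then $\Map_\M(B,A)\simeq\Map_{\Sigma_n}(B_n,A_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $TB=O_\D\circ B\circ O_\C$ be the free module on $B$. The bar resolution of $B$ gives
\[ \Map_\M(B,A)\simeq\Tot\prod_{k\leq n}\Map_{\Sigma_k}\bigl((T^\bullet B)_k,A_k\bigr). \]
The spectrum $(TB)_k$ is the sum of $B_k$ and of terms built from the $B_j$ with $j<k$, which vanish when those $B_j$ do. So in (1) we have a levelwise equivalence of cosimplicial spaces, and in (2) the cosimplicial space is constant.
\end{proof}

When $\D=\based$, the construction of $\Phi$ uses one property of the module structure. Put $O=O_{\based}$, and let $QA=\mathsf{1}\circ_OA$ be the derived indecomposables of a left $O$-module $A$, that is, the realization of $[q]\mapsto O^{\circ q}\circ A$. The chain rule \cite[Theorem 0.2]{AC11} (see also \cite{BB}), applied to the composite $\Sigma^\infty F$, gives a natural equivalence
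\begin{equation}\label{eq:chain} Q\der_*F\simeq\der_*(\Sigma^\infty F). \end{equation}

\begin{proposition}\label{prop:adjoint}
The functor $\der_*\colon[\Cfin,\D]\to\M$ preserves colimits, and so has a right adjoint $\Phi$.
\end{proposition}
\begin{proof}
Right module structures do not affect colimits, since $-\circ O_\C$ preserves them. So the case $\D=\spectra$ is Theorem~\ref{thm:goodwillie}(2).

Suppose $\D=\based$. The functor $Q$ preserves colimits, being left adjoint to the trivial module functor, and so does $Q\der_*$, by \eqref{eq:chain}. It remains to see that $Q$ detects equivalences. If a map $f$ of left modules is an equivalence in arities less than $n$, then the simplicial spectrum of cofibres of the maps $(O^{\circ q}\circ f)_n$ is constant. Thus $(Qf)_n$ and $f_n$ have the same cofibre, and the claim follows by induction on $n$.
\end{proof}

\section{Taylor towers and finite cobar constructions}\label{sec:cobar}

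In this section $\der_*$ can be any lift of the derivatives to $\M$ that has a right adjoint $\Phi$, as in \cite[Hypothesis 3.9]{AC}. The comonad $K=\der_*\Phi$ preserves finite limits. We write $\epsilon\colon K\to1$ for its counit and $\Kbar$ for the fibre of $\epsilon$.

\begin{definition}[Coalgebras]\label{def:coalg}
We recall some formalities that hold for any adjunction; see \cite[\S4.7]{HA} for their duals. A $K$-coalgebra $A$ determines a cosimplicial object $\Phi K^\bullet A$, in which each codegeneracy applies $\epsilon$ to one copy of $K$. The space of coalgebra maps from $B$ to $A$ is
\[ \Map_K(B,A)\simeq\Tot\Map_\M(B,K^\bullet A), \]
and a coalgebra map is invertible if its underlying map is. By adjunction,
\begin{equation}\label{eq:adj} \Map(G,\cobar(A))\simeq\Map_K(\der_*G,A). \end{equation}
The identity of $\der_*F$ corresponds to a map $\eta\colon F\to\cobar(\der_*F)$ lifting the unit $F\to\Phi\der_*F$. The identity of $\cobar(A)$ corresponds to a coalgebra map with underlying map
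\[ e\colon\der_*\cobar(A)\to\der_*\Phi A\xrightarrow{\ \epsilon\ }A. \]
\end{definition}

\begin{definition}[Partial totalizations]\label{def:tot}
For a cosimplicial object $X^\bullet$, let $\Tot_mX^\bullet$ be its limit over $\Delta_{\leq m}$, so that $\Tot=\lim_m\Tot_m$. Each $\Tot_m$ is a finite limit, since it can be computed over a punctured $(m+1)$-cube \cite[1.2.4.17]{HA}.

The iterated codegeneracies out of $X^m$ form an $m$-cube, which we call the $m$th \emph{codegeneracy cube}. If it is cartesian, then the restriction of $X^\bullet$ to $\Delta_{\leq m}$ is right Kan extended from $\Delta_{\leq m-1}$, and so $\Tot_mX^\bullet\to\Tot_{m-1}X^\bullet$ is an equivalence.
\end{definition}

\begin{lemma}\label{lem:key}
If $A\in\M$ is $n$-truncated, with $n\geq1$, then $\Phi A$ is $n$-excisive and $\Kbar A$ is $(n-1)$-truncated.
\end{lemma}
\begin{proof}
By adjunction and Lemma~\ref{lem:modules}(1), $\Map(P_nF,\Phi A)\simeq\Map(F,\Phi A)$ for every $F$. Taking $F=\Phi A$ shows that $\Phi A$ is a retract of $P_n\Phi A$. So it is $n$-excisive, and $KA$ is $n$-truncated.

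It remains to show that $\epsilon\colon(KA)_n\to A_n$ is an equivalence. Let $L$ be an $n$-homogeneous functor, and consider
\[ \Map(L,\Phi A)\xrightarrow{\ \der_n\ }\Map_{\Sigma_n}(\der_nL,(KA)_n)\xrightarrow{\ \epsilon\ }\Map_{\Sigma_n}(\der_nL,A_n). \]
Since $P_{n-1}L\simeq*$, the space $\Map(L,P_{n-1}\Phi A)$ is contractible. So we may replace $\Phi A$ on the left by its $n$th layer, and the first map is an equivalence by Theorem~\ref{thm:goodwillie}(3). The composite is an equivalence by adjunction and Lemma~\ref{lem:modules}(2). Hence so is the second map. As $\der_nL$ is an arbitrary $\Sigma_n$-spectrum, the Yoneda lemma completes the proof.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $A$ be a $K$-coalgebra. The $m$th codegeneracy cube of $\Phi K^\bullet A$ has total fibre $\Phi\Kbar^mA$. If $A$ is $n$-truncated, then
\[ \cobar(A)\simeq\Tot_{n-1}(\Phi K^\bullet A), \]
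this functor is $n$-excisive, and $e\colon\der_*\cobar(A)\to A$ is an equivalence.
\end{proposition}
\begin{proof}
The cube in question is $\Phi E_m$, where $E_0=A$ and $E_m$ is the map of $(m-1)$-cubes $\epsilon\colon KE_{m-1}\to E_{m-1}$. Since $K$ preserves finite limits, induction shows that $E_m$ has total fibre $\Kbar^mA$. This gives the first claim.

Now let $A$ be $n$-truncated. For $m\geq n$, Lemma~\ref{lem:key} gives $\Kbar^mA\simeq*$. So $E_m$ is cartesian, and so are $\Phi E_m$ and $\der_*\Phi E_m$. Thus $\Tot\to\Tot_{n-1}$ is an equivalence both for $\Phi K^\bullet A$ and for $\der_*\Phi K^\bullet A$. Since $\der_*$ commutes with $\Tot_{n-1}$, the canonical map
\[ \der_*\Tot(\Phi K^\bullet A)\to\Tot(K^{\bullet+1}A) \]
is an equivalence. The coaugmented cosimplicial object $A\to K^{\bullet+1}A$ is split by $\epsilon$, so the composite $\Tot(K^{\bullet+1}A)\to KA\to A$ is an equivalence too. Together these two maps make up $e$. Finally, each $\Phi K^qA$ is $n$-excisive by Lemma~\ref{lem:key}, and hence so is their limit.
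\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose first that $F$ is $n$-excisive. The composite
\[ \der_*F\xrightarrow{\ \der_*\eta\ }\der_*\cobar(\der_*F)\xrightarrow{\ e\ }\der_*F \]
is the identity, by a triangle identity. By Proposition~\ref{prop:finite}, $\eta$ is therefore a map of $n$-excisive functors that is an equivalence on derivatives. It is an equivalence by Corollary~\ref{cor:conservative}.

For general $F$, apply this to $P_nF$. By Lemma~\ref{lem:modules}(1), and since $K$ preserves $n$-truncated modules, $\der_*F\to\der_*P_nF$ is the universal coalgebra map to an $n$-truncated coalgebra. Thus $\der_*P_nF$ is the truncation $\der_{\leq n}F$. The formula with $\Tot_{n-1}$ comes from Proposition~\ref{prop:finite}, and the claim about the tower is the naturality of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Under \eqref{eq:adj}, the map $\Map(G,F)\to\Map_K(\der_*G,\der_*F)$ is composition with $\eta$, which is an equivalence when $F$ is polynomial. So $\der_*$ is fully faithful on polynomial functors. By Proposition~\ref{prop:finite}, each $n$-truncated coalgebra $A$ is equivalent to the derivatives of the $n$-excisive functor $\cobar(A)$.
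\end{proof}

\begin{remark}\label{rem:strict}
In \cite{AC} the adjunction is presented by a simplicial Quillen adjunction. Its left adjoint is extended by colimits from the derivatives of representable functors, so it models $\der_*$ by Proposition~\ref{prop:adjoint}. The coalgebras are strict, the formula for $\Map_K$ is taken as a definition, and composition is defined using the box product $\Box$ of cosimplicial spaces. Our proofs apply verbatim to this model. The only part of Definition~\ref{def:coalg} that needs comment is that a derived map $f\colon A\to A'$ is invertible when its underlying map $f_0$ is an equivalence. This is a formal fact about comonads \cite[Proposition 1.16]{AC}, and we recall the reason.

For a coalgebra $B$, put $Y^\bullet=\Map_\M(A',K^\bullet B)$. Up to homotopy, composition with $f$ is the totalization of the zigzag
\[ Y^\bullet\longleftarrow\Delta^\bullet\mathbin{\Box}Y^\bullet\longrightarrow\Map_\M(A,K^\bullet B). \]
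In degree $m$, the middle term is obtained from $Y^m$ by attaching $\Delta^p\times Y^{m-p}$ along a face $\Delta^{p-1}\times Y^{m-p}$, for $p=1,\dots,m$. So it deformation retracts onto $Y^m$, where the two maps restrict to the identity and to $f_0^*$. Both maps are thus levelwise equivalences, and $f$ is invertible in the homotopy category by the Yoneda lemma.
\end{remark}

\section{Functors with convergent Taylor tower}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{thm:three}(1)]
By Theorem~\ref{thm:one} and the naturality of $\eta$, the map from $F$ to the limit of its Taylor tower factors as
\begin{equation}\label{eq:factor}
F\xrightarrow{\ \eta\ }\cobar(\der_*F)\longrightarrow\lim_n\cobar(\der_{\leq n}F)\simeq\lim_nP_nF.
\end{equation}
Both claims follow on evaluating at $X$.
\end{proof}

Since $\Phi$ preserves limits, the second map in \eqref{eq:factor} is an equivalence provided that $K^q\der_*F\to\lim_nK^q\der_{\leq n}F$ is an equivalence for every $q$. With this extra hypothesis, the uncompleted formula of \cite{AC} holds.

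We now construct the counterexample. From here on $\C=\D=\spectra$, so that $\M$ is the category of symmetric sequences, and $\der_*$ and $\Phi$ are exact functors between stable categories. We write $I\colon\finspec\to\spectra$ for the inclusion and $[-,-]$ for homotopy classes of natural transformations.

\begin{definition}[Complete functors]
A functor $H$ is \emph{complete} if $\eta\colon H\to\cobar(\der_*H)$ is an equivalence. If two terms of a fibre sequence are complete, so is the third. Every $\Phi A$ is complete, because its coaugmented cobar construction is split. Put $W_0H=H$ and
\[ W_mH=\fib\bigl(H\to\Tot_{m-1}(\Phi K^\bullet\der_*H)\bigr),\qquad m\geq1. \]
Then $H$ is complete if and only if $\lim_mW_mH\simeq0$. By Theorem~\ref{thm:one}, $W_mH\simeq0$ if $H$ is $m$-excisive.

A map $g$ is \emph{$\der_*$-null} if $\der_*g\simeq0$. By adjunction, $W_1H\to H$ is $\der_*$-null. So is any map between homogeneous functors of different degrees.
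\end{definition}

The next lemma is the usual property of an Adams tower.

\begin{lemma}\label{lem:adams}
A composite of $m$ maps that are $\der_*$-null, with final target $H$, lifts to $W_mH$.
\end{lemma}
\begin{proof}
The fibre of $\Tot_j\to\Tot_{j-1}$ is $\Omega^j$ of the total fibre of the $j$th codegeneracy cube \cite[X.6.3]{BK}. So Proposition~\ref{prop:finite} gives a natural fibre sequence
\[ W_{j+1}H\to W_jH\to\Omega^j\Phi\Kbar^j\der_*H. \]
A $\der_*$-null map $H'\to H$ induces zero on the third term, so $W_jH'\to W_jH$ lifts to $W_{j+1}H$. Now use induction on $m$.
\end{proof}

\begin{lemma}\label{lem:maps}
For each $n\geq1$ there are a $2^n$-homogeneous functor $G_n$ and a map $f_n\colon I\to G_n$ such that:
\begin{enumerate}
\item the underlying spectrum of $\der_{2^n}G_n$ is finite;
\item $f_n$ lifts to $W_nG_n$;
\item $f_n\colon S^j\to G_n(S^j)$ is essential for all $j\leq n$.
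\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Gamma Y=(Y\wedge Y)_{hC_2}$. The Tate diagonal is a natural map $Y\to(Y\wedge Y)^{tC_2}$ of exact functors, whose value at $S^0$ is the unit of $(S^0)^{tC_2}$ \cite[\S III.1]{NS}. Composing with the boundary map of the norm sequence gives a natural map $\delta\colon Y\to\Sigma\Gamma Y$.

We claim that $\delta$ is nonzero in mod $2$ homology when $Y=S^d$ with $d<0$. Let $k=H\mathbb{F}_2$. The map $Y\to(k\wedge Y\wedge Y)^{tC_2}$ is a transformation of exact functors whose value at $S^0$ is the unit of the nonzero ring $k^{tC_2}$. So it is essential on every sphere. The homotopy of $(k\wedge S^d\wedge S^d)^{hC_2}$ lies in degrees at most $2d<d$, so the boundary map to $\Sigma k\wedge\Gamma S^d$ is injective on $\pi_d$. This proves the claim.

Iterating $\delta$ gives natural maps
\[ \delta^{(n)}\colon X\to\Sigma\Gamma X\to\Sigma^2\Gamma^2X\to\dots\to\Sigma^n\Gamma^nX. \]
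Here $\Gamma^iX$ is the homotopy orbit spectrum of $X^{\wedge2^i}$ under a subgroup of $\Sigma_{2^i}$. So $\Gamma^i$ is $2^i$-homogeneous with finite derivative, and each of the $n$ maps is $\der_*$-null.

For $X=S^d$ with $d<0$, each $\delta^{(i)}$ is injective in mod $2$ homology. Indeed, suppose this is true of $y=\Sigma^{-i}\delta^{(i)}\colon S^{d-i}\to\Gamma^iS^d$. Then $k\wedge y$ is a split injection of $k$-modules. So is $k\wedge\Gamma y$, because $k\wedge\Gamma Y$ is a functor of the $k$-module $k\wedge Y$. Hence $\delta\circ y=\Sigma\Gamma y\circ\delta_{S^{d-i}}$ is injective in homology, which completes the induction.

Now set $G_n(X)=\Sigma^{2n+1}\Gamma^n(\Sigma^{-n-1}X)$, and let $f_n$ be the $(n+1)$-fold suspension of $\delta^{(n)}$ at $\Sigma^{-n-1}X$. Property (2) follows from Lemma~\ref{lem:adams}.
\end{proof}

\begin{proposition}\label{prop:incomplete}
The product $G=\prod_{n\geq1}G_n$ is not complete.
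\end{proposition}
\begin{proof}
Let $f=(f_n)\colon I\to G$. Its value at every $S^j$ is essential, so it defines a nonzero element of $\pi_0\der_1G=\colim_j\pi_jG(S^j)$. Thus $f$ is not $\der_*$-null.

Suppose that $G$ is complete. Then $\lim_mW_mG\simeq0$, so the endomorphism $1-\mathrm{shift}$ of $\prod_{m\geq1}W_mG$ is an equivalence. By Lemma~\ref{lem:maps}(2), the composite $I\to G_m\to G$ of $f_m$ with the inclusion lifts to some $z_m\in[I,W_mG]$. We can therefore find $y_m\in[I,W_mG]$ with
\[ y_m-y_{m+1}=z_m\quad\text{in }[I,W_mG]. \]
Passing to $[I,G]$, we get $y_1=z_1+\dots+z_{m-1}+y_m$ for every $m$. Project to $G_n$ and take $m=2^n$. The last term factors through $W_mG_n\simeq0$, and the others add up to $f_n$. So the image of $y_1$ in $[I,G]=\prod_n[I,G_n]$ is $f$. But then $f$ factors through $W_1G$ and is $\der_*$-null, a contradiction.
\end{proof}

It remains to alter $G$ by a complete functor so that its Taylor tower converges.

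\begin{proof}[Proof of Theorem~\ref{thm:three}(2)]
The $N$th derivative of $\Sigma^\infty\Map(X,-)$ is the Spanier--Whitehead dual of $X^{\wedge N}$. Adjunction and the Yoneda lemma therefore give, as in \cite[Corollary 5.11]{AC},
\begin{equation}\label{eq:phi} \Phi A(X)\simeq\prod_N(A_N\wedge X^{\wedge N})^{h\Sigma_N}. \end{equation}

Fix $n$, and put $N=2^n$ and $B=\der_NG_n$. Let $Z$ be a finite skeleton of $E\Sigma_N$, large enough that the cofibre of $Z_+\wedge B\to B$ is $nN$-connective. This cofibre sequence of $\Sigma_N$-spectra corresponds to a fibre sequence of $N$-homogeneous functors
\[ G'_n\to G_n\to F_n. \]
Put $F=\prod_nF_n$.

Since $Z$ has finitely many cells, all free, the norm map identifies $G'_n(X)$ with $(Z_+\wedge B\wedge X^{\wedge N})^{h\Sigma_N}$. By \eqref{eq:phi}, $\prod_nG'_n$ lies in the image of $\Phi$, and so is complete. The fibre sequence $\prod_nG'_n\to G\to F$ and Proposition~\ref{prop:incomplete} now show that $F$ is not complete.

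On the other hand, if $X$ is $(-a)$-connective then $F_n(X)$ is $(n-a)2^n$-connective. These numbers tend to infinity, so $F\simeq\bigoplus_nF_n$. Hence $P_mF\simeq\bigoplus_{2^n\leq m}F_n$, and $F\to\lim_mP_mF$ is an equivalence.

Finally, we rule out an equivalence other than $\eta$. Each $F_n(X)$ is the homotopy orbit spectrum of a finite spectrum under a finite group, so the groups $\pi_iF(X)$ are finitely generated. By \eqref{eq:factor}, $\eta$ makes $\pi_iF(X)$ a direct summand of $\pi_i\cobar(\der_*F)(X)$, and the complement is nonzero for some $i$ and $X$. A finitely generated abelian group is not isomorphic to its sum with a nonzero group, so the two functors are not equivalent.
\end{proof}

\begin{remark}
The step that fails in \cite{AC} is the last diagram in the proof of Theorem 3.13. It treats the functors $\Phi((K^q\der_*F)_{\leq n})$, for varying $q$, as a cosimplicial object receiving a map from $\Phi K^\bullet\der_*F$. However, the zeroth coface need not pass to the truncations. Take $n=1$, and let $F$ be $2$-homogeneous with $(\der_2F)^{t\Sigma_2}\not\simeq0$. This Tate spectrum is $(K\der_*F)_1$, so the composite
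\[ \Phi\der_*F\xrightarrow{\ d^0\ }\Phi K\der_*F\longrightarrow\Phi\bigl((K\der_*F)_{\leq1}\bigr) \]
is adjoint to a nonzero projection. It cannot factor through $\Phi((\der_*F)_{\leq1})\simeq0$. This does not affect the classification of polynomial functors in \cite{AC}.
\end{remark}

\end{document}
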